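# A short proof of the zero-density estimate for Beurling zeta functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broucke proved that the zeta function of a Beurling number system with $N(x)=Ax+O(x^\theta)$ satisfies $N(\alpha,T)\ll T^{4(1-\alpha)/(3-2\alpha-\theta)}(\log T)^9$. We give a short, self-contained proof based on the formulas of Jensen, Plancherel and Cauchy. It also lowers the power of the logarithm from 9 to 5.

## 1. Introduction

A Beurling number system consists of real "primes" $1<p_1\le p_2\le\cdots$ tending to infinity, and the "integers" $n$ that are their formal products, including $1$. Sums over $n$ run over these integers, with multiplicity. Let $N(x)=\sum_{n\le x}1$, and assume that

$$N(x)=Ax+O(x^\theta),\qquad A>0,\quad 0\le\theta<1. \tag{1}$$

Write $s=\sigma+it$. The function $\zeta(s)=\sum_n n^{-s}=\prod_j(1-p_j^{-s})^{-1}$ continues meromorphically to $\sigma>\theta$. Let $N(\alpha,T)$ count its zeros $\rho=\beta+i\gamma$ with $\beta\ge\alpha$ and $|\gamma|\le T$, with multiplicity. There are none if $\alpha>1$.

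**Theorem 1.** *Under (1), uniformly for $\frac{1+\theta}2\le\alpha\le1$ and $T\ge2$,*

$$N(\alpha,T)\ll T^{\frac{4(1-\alpha)}{3-2\alpha-\theta}}(\log T)^5 .$$

*The implied constant depends only on the number system.*

### Previous results

Révész [10] proved the first estimate of this kind, assuming also that the $n$ are ordinary integers and satisfy a Ramanujan condition. Révész [11] and Broucke and Debruyne [2] independently removed these assumptions. Their exponents of $T$ have the form $C(1-\alpha)/(1-\theta)$. In [11] one has $C=12$, while in [2] $C$ increases from 3 to 4 on $\frac{2+\theta}3\le\alpha\le1$.

The best result I know under (1) alone is Broucke's [1, Theorem 1.2], which is Theorem 1 with $(\log T)^9$. I know of no other proof of it. For Riemann's zeta function the exponent goes back to Titchmarsh [12]. Pintz and Révész [9] and, conditionally, Pintz [8] obtain smaller exponents in parts of the range, but only for systems of ordinary integers with a Ramanujan condition.

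### What is new

The main contribution is the proof, which compares with that of [1] as follows.

| In [1] | Here |
|---|---|
| The mean value theorem for Dirichlet polynomials from [2], two discrete versions of it, and the mean squares of $\zeta$ and $\zeta'$ from [3] | One lemma, proved in a few lines |
| Knopfmacher's bound for $\sum_{n\le x}d(n)^2$ | Not needed, since we never multiply out two Dirichlet series |
| Gamma-function smoothing, a residue at the pole, and truncation errors | One exact Cauchy formula |
| Well-spaced zeros in two classes, two dyadic decompositions, and the Sobolev–Gallagher inequality | One inequality, summed over all zeros |

We keep the local zero count by Jensen's formula, and include its proof. No result from the references is used. Section 3 shows that the same argument gives Broucke's companion theorem on general Dirichlet series, under weaker hypotheses.

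The individual tools are classical. The mollifier is Carlson's [4]. Estimating the mollified function in different norms on two vertical lines is Ingham's idea [6]. The contour integral at each zero is a variant of Montgomery's zero detection [7, Chapter 12]. The Plancherel identity in Step 2 is the one behind Gallagher's lemma [5]. The mean square bound for $\zeta$ that we deduce from it is a version of the theorem of Broucke and Hilberdink [3].

## 2. Proof of Theorem 1

Put

$$c=\frac{1+\theta}2,\qquad L=\log T,\qquad \delta=\frac1L,\qquad X=T^{\frac1{1-\theta}},\qquad Y=T^{\frac2{3-2\alpha-\theta}}.$$

Then

$$TY^{c-\alpha}=Y^{2-2\alpha},\qquad 1\le Y^\delta\le e^{2/(1-\theta)}. \tag{2}$$

Let $Z$ be the multiset of zeros counted by $N(\alpha,T)$. We must show that $\#Z\ll Y^{2-2\alpha}L^5$.

### Step 1. The local count of zeros

Partial summation gives

$$\zeta(s)=\frac{As}{s-1}+s\int_1^\infty\bigl(N(x)-Ax\bigr)x^{-s-1}\,dx .$$

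Put $\eta=(c-\theta)/3$. By (1), the function $(s-1)\zeta(s)$ is holomorphic for $\sigma>\theta$, equals $A\ne0$ at $s=1$, and is $O(|s|^2)$ for $\sigma\ge c-2\eta$. In particular, $\zeta(1+\delta)\ll L$, and $|\rho-1|\gg1$ for every zero $\rho$.

For $\sigma>1$ the Euler product gives $1/\zeta(s)=\sum_n\mu(n)n^{-s}$ with $|\mu(n)|\le1$. Hence all zeros have $\beta\le1$, and $|\zeta(2+it)|\ge1/\zeta(2)$.

Apply Jensen's formula to $(s-1)\zeta(s)$ on the disc with centre $2+it$ and radius $2-c+2\eta$. It shows that the concentric disc of radius $2-c+\eta$ contains $O(\log(|t|+2))$ zeros. This smaller disc contains every zero with $\beta\ge c$ and $|\gamma-t|\le\eta$. So any interval of length 1 contains $O(L)$ ordinates of members of $Z$. Therefore

$$\#Z\ll TL,\qquad\qquad \sum_{\rho\in Z}e^{-|t-\gamma|}\ll L\quad(t\in\mathbb R). \tag{3}$$

If $\alpha<c+2\delta$, then $T\ll Y^{2-2\alpha}$ by (2), and the first bound in (3) proves the theorem. From now on assume $c+2\delta\le\alpha\le1$, and put

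$$a=c+\delta,\qquad b=1+\delta .$$

Then $1-a\ge(1-c)/2$, and every $\rho\in Z$ satisfies $a+\delta\le\beta\le b-\delta$.

### Step 2. A mean square lemma

Define

$$I_x=(xe^{-1/T},x],\qquad \omega(s)=\int_0^1e^{-rs/T}\,dr,\qquad \|H\|_\sigma^2=\int_{\mathbb R}|H(\sigma+it)|^2\,dt .$$

The function $\omega$ is entire, and $|\omega(s)|\le1$ for $\sigma\ge0$.

**Lemma.** *Let $\nu$ be a locally finite complex measure on $[1,\infty)$ such that $F(s)=\int x^{-s}\,d\nu(x)$ converges absolutely for $\sigma>1$. Suppose that $|\nu(I_x)|\le Kx^\lambda$ for all $x\ge1$. Then $\omega F$ extends holomorphically to $\sigma>\lambda$. If $\sigma>\lambda$ and $2\sigma-\lambda>1$, then*

$$\|\omega F\|_\sigma^2\le2\pi TK\int x^{\lambda-2\sigma}\,d|\nu|(x).$$

*Proof.* We have $y\in I_x$ exactly when $y\le x<ye^{1/T}$. Also $T\int_y^{ye^{1/T}}x^{-s-1}dx=\omega(s)y^{-s}$. So Fubini's theorem gives, for $\sigma>1$,

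$$\omega(s)F(s)=T\int_1^\infty\nu(I_x)\,x^{-s-1}\,dx. \tag{4}$$

The right side converges absolutely for $\sigma>\lambda$ and gives the continuation. By Plancherel's formula in the variable $\log x$,

$$\frac{\|\omega F\|_\sigma^2}{2\pi}=T^2\int_1^\infty|\nu(I_x)|^2x^{-2\sigma-1}\,dx\le T^2K\int_1^\infty|\nu|(I_x)\,x^{\lambda-2\sigma-1}\,dx .$$

Evaluate the last integral by applying (4) to $|\nu|$ at the point $2\sigma-\lambda$, and use $\omega(2\sigma-\lambda)\le1$. ∎

### Step 3. Bounds on two lines

Put

$$M(s)=\sum_{n\le X}\frac{\mu(n)}{n^{s}},\qquad R(s)=\sum_{n>X}\frac{\mu(n)}{n^{s}},\qquad g(s)=\omega(s)^2\bigl(1-\zeta(s)M(s)\bigr).$$

We claim that

$$\int_{\mathbb R}|g(a+it)|\,dt\ll TL,\qquad\qquad\int_{\mathbb R}|g(b+it)|^2\,dt\ll L^3. \tag{5}$$

We use the lemma with $(\sigma,\lambda)=(a,\theta)$ and with $(\sigma,\lambda)=(b,1)$. In both cases $2\sigma-\lambda=1+2\delta$. All our measures satisfy $d|\nu|\le dN+A\,dx$ on $[1,\infty)$, so the lemma gives

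$$\|\omega F\|_\sigma^2\le 2\pi TK\Bigl(\zeta(1+2\delta)+\frac A{2\delta}\Bigr)\ll TKL. \tag{6}$$

By (1), the interval $I_x$ contains $O(x^\theta+x/T)$ integers $n$. The two terms are equal at $x=X$, so this count is $O(x^\theta)$ for $x\le eX$ and $O(x/T)$ for $x\ge X$.

*The line $\sigma=a$.* For each of the following three functions we have $\nu(I_x)\ll x^\theta$.

- For $F=1$, the measure $\nu$ is the unit mass at 1.
- For $F=\zeta(s)-A/(s-1)$, we have $d\nu=dN-A\,dx$. By (1), $\nu([1,x])=N(x)-A(x-1)\ll x^\theta$.
- For $F=M$, we have $\nu(I_x)=0$ unless $x\le eX$, and then $I_x$ contains $O(x^\theta)$ integers.

Since $A/(s-1)\ll1$ on this line, (6) shows that $\|\omega\|_a^2$, $\|\omega\zeta\|_a^2$ and $\|\omega M\|_a^2$ are all $O(TL)$. By the Cauchy–Schwarz inequality,

$$\int_{\mathbb R}|g(a+it)|\,dt\le\|\omega\|_a^2+\|\omega\zeta\|_a\,\|\omega M\|_a\ll TL .$$

*The line $\sigma=b$.* For $F=R$, we have $\nu(I_x)=0$ unless $x>X$, and then $\nu(I_x)\ll x/T$. So (6) applies with $K\ll1/T$ and gives $\|\omega R\|_b^2\ll L$. On this line $1-\zeta M=\zeta R$, so

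$$|g|\le\zeta(b)\,|\omega R|\ll L\,|\omega R| .$$

This proves (5).

### Step 4. Cauchy's formula at each zero

Let $\rho\in Z$. Since $\beta\le1$, $|\gamma|\le T$ and $T\ge2$,

$$\operatorname{Re}\omega(\rho)=\int_0^1e^{-r\beta/T}\cos(r\gamma/T)\,dr\ge e^{-1/2}\cos1>\tfrac14 .$$

Thus $|g(\rho)|=|\omega(\rho)|^2>\frac1{16}$. Put

$$k(s)=\frac{s-1}{\rho-1}\,e^{(s-\rho)^2}.$$

Then $k(\rho)=1$, and the factor $s-1$ cancels the pole of $\zeta$, so $gk$ is holomorphic for $\sigma>\theta$. As $|\rho-1|\gg1$, in the strip $a\le\sigma\le b$ we have

$$|k(s)|\ll(1+|t-\gamma|)\,e^{-(t-\gamma)^2}\ll e^{-|t-\gamma|}.$$

The function $g$ grows at most polynomially as $|t|\to\infty$ in this strip. Cauchy's formula therefore gives

$$g(\rho)=J_b-J_a,\qquad\text{where}\quad J_\sigma=\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}g(s)k(s)Y^{s-\rho}\,\frac{ds}{s-\rho}.$$

At least one of $|J_a|$ and $|J_b|$ exceeds $\frac1{32}$, so

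$$1\ll|J_a|+|J_b|^2. \tag{7}$$

On $\sigma=a$ we have $|s-\rho|\ge1/L$ and, by (2), $|Y^{s-\rho}|\ll Y^{c-\alpha}$. Hence

$$|J_a|\ll LY^{c-\alpha}\int_{\mathbb R}|g(a+it)|\,e^{-|t-\gamma|}\,dt .$$

On $\sigma=b$ we have $|Y^{s-\rho}|\ll Y^{1-\alpha}$ and $\int_{\mathbb R}|s-\rho|^{-2}dt=\pi/(b-\beta)\le\pi L$. Hence, by Cauchy–Schwarz,

$$|J_b|^2\ll LY^{2-2\alpha}\int_{\mathbb R}|g(b+it)|^2\,e^{-|t-\gamma|}\,dt .$$

Sum (7) over $\rho\in Z$. Using (3), then (5), then (2), we obtain

$$\begin{aligned}\#Z&\ll L^2Y^{c-\alpha}\int_{\mathbb R}|g(a+it)|\,dt+L^2Y^{2-2\alpha}\int_{\mathbb R}|g(b+it)|^2\,dt\\ &\ll L^3\,TY^{c-\alpha}+L^5\,Y^{2-2\alpha}\ll L^5\,Y^{2-2\alpha}.\end{aligned}$$

This proves Theorem 1. ∎

## 3. Two extensions

Discreteness played no role. Theorem 1 therefore holds for Beurling systems in the extended sense that satisfy (1). These have $dN=\exp^*(d\Pi)$, where $d\Pi$ is a positive measure on $(1,\infty)$ and $\exp^*$ is the exponential for multiplicative convolution. One replaces the coefficients $\mu(n)$ by the measure $\exp^*(-d\Pi)$, whose total variation measure is at most $dN$.

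The proof also applies to general Dirichlet series.

**Theorem 2.** *Let $0\le\theta<1$, and let $n$ run through a sequence of real numbers $\ge1$ tending to infinity. Let $u_n,v_n$ be complex numbers and $P$ a polynomial such that, for every $\varepsilon>0$ and all $x\ge1$,*

$$\sum_{x\le n\le x+x^\theta}(|u_n|+|v_n|)\ll_\varepsilon x^{\theta+\varepsilon},\qquad\sum_{n\le x}u_n=xP(\log x)+O_\varepsilon(x^{\theta+\varepsilon}). \tag{8}$$

*Suppose that $U(s)=\sum u_nn^{-s}$ and $V(s)=\sum v_nn^{-s}$ satisfy $UV=1$ for $\sigma>1$. Then $U$ continues meromorphically to $\sigma>\theta$, with no pole except possibly at 1. Its zero-counting function satisfies*

$$N(U;\alpha,T)\ll_\varepsilon T^{\frac{4(1-\alpha)}{3-2\alpha-\theta}+\varepsilon}$$

*uniformly for $\frac{1+\theta}2\le\alpha\le1$ and $T\ge2$.*

The hypotheses of [1, Theorem 1.3] imply (8). That theorem also requires $u_n\ge0$ and the pointwise bounds $u_n,v_n\ll_\varepsilon n^\varepsilon$, which are not needed here.

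*Proof.* Repeat Section 2 with $U$ and $v_n$ in place of $\zeta$ and $\mu(n)$. Now take $\delta>0$ small and fixed, and let implied constants depend on it. The first bound in (8) gives $\sum_{n\le x}(|u_n|+|v_n|)\ll_\varepsilon x^{1+\varepsilon}$, so both series converge absolutely for $\sigma>1$.

Replace $A\,dx$ by $(P+P')(\log x)\,dx$. Its Mellin transform over $[1,\infty)$ is a polynomial in $1/(s-1)$, of degree $m$ say, with $m=0$ if $P=0$. By (8) and partial summation, $U$ minus this polynomial is holomorphic for $\sigma>\theta$ and is $O(|s|)$ for $\sigma\ge c-2\eta$. Step 1, applied to $(s-1)^mU(s)$, gives (3).

Covering $I_x\cap[1,\infty)$ by $O(1+x^{1-\theta}/T)$ intervals $[y,y+y^\theta]$ gives

$$\sum_{n\in I_x}|v_n|\ll(x^\theta+x/T)\,x^{\delta/2}.$$

Thus Step 3 applies with $\lambda=\theta+\delta/2$ on $\sigma=a$ and $\lambda=1+\delta/2$ on $\sigma=b$. In both cases $2\sigma-\lambda=1+3\delta/2$, so the integral on the right side of the lemma is $O(1)$. Also $U\ll1$ on $\sigma=b$. The two bounds in (5) become $O(T)$ and $O(1)$.

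In Step 4, raise the factor $(s-1)/(\rho-1)$ to the power $m$. If $m\ge1$, the pole of $U$ ensures that $|\rho-1|\gg1$. If $m=0$, the factor is absent.

Finally, $Y^\delta$ is no longer bounded, so we keep it. Both in the range $\alpha<c+2\delta$ and in Step 4 this gives $\#Z\ll LY^{2-2\alpha+2\delta}$. Since $Y\le T^{2/(1-\theta)}$ and $\delta$ is arbitrarily small, the theorem follows. ∎
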